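\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Creating convexity under unconditional log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how many points of a set of large measure must be combined in order to fill a large convex set. For Gaussian measures, Hua, Song and Tudose recently proved Talagrand's conjecture that this number does not depend on the dimension. Song proposed a version of the problem for spaces of nonnegative curvature, and singled out log-concave measures on $\R^d$ as a special case. We answer Song's question affirmatively for every unconditional log-concave measure, and for every linear image of one. If $A$ is closed and has measure at least $1-1/2500$, then the averages of $60$ points of $A$ contain a convex set of measure at least $q^{-d}$, where $q$ is universal. The main tool is an exact identity, obtained from one sweep of a Metropolis chain, which writes a diagonal contraction of an unconditional log-concave vector as a sum of twelve copies of that vector. We also apply the identity to random series with unconditional log-concave coefficients, and show that their measurable linear functionals are limits of continuous ones.
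\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A set of large measure in high dimension need not contain any large convex set; a thin spherical shell in Gaussian space is an example. Its convex hull is large, but Carath\'eodory's theorem builds that hull from combinations of $d+1$ points. Talagrand \cite{Tal95} asked whether, for the standard Gaussian measure $\gamma$ on $\R^d$, a bounded number of Minkowski sums is enough to create convexity. Song \cite{Son26} reformulated this as a question about sums of dependent Gaussian vectors, and Hua, Song and Tudose \cite{HST26} solved it. They proved that if $A$ is closed and $\gamma(A)>5/6$, then $4(A+A+A)$ contains a convex body of measure at least $1/2$. A constructive solution is given in \cite{Maz26}. If sums are replaced by convex combinations, the statement is false \cite{Joh25}. For non-Gaussian product measures, Johnston and McSwiggen \cite{JM26} give conditions that are necessary for an operation to create convexity.

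To understand the role of Gaussianity, Song \cite[Problem 0.8]{Son26} posed a version of the problem for weighted manifolds of nonnegative Bakry--\'Emery curvature. It uses convex combinations, and allows the convex set to have exponentially small measure. Write $\conv_q(A)$ for the set of convex combinations of $q$ points of $A$. In the Euclidean case, which Song mentions explicitly, the question is whether there is a universal integer $q$ with the following property. For every log-concave probability measure $\mu$ on $\R^d$ and every closed set $A$ with $\mu(A)\ge 1-1/q$, there is a convex set $K$ such that
\begin{equation}\label{e:song}
K\subset \conv_q(A),\qquad \mu(K)\ge q^{-d}.
\end{equation}
For Gaussian $\mu$ this follows from \cite{HST26}. The argument there relies on the invariance of Brownian increments under rotations, and so is specific to Gaussian measures.

We prove \eqref{e:song} for all log-concave measures that are \emph{unconditional}, that is, invariant under sign changes of the coordinates. We also prove it for their linear images, with a constant independent of the dimension of the space being mapped. The class contains the uniform measure on the unit ball of any norm with a $1$-unconditional basis. It contains all marginals of such measures, and all sums of independent log-concave vectors that are unconditional in different bases. No independence of coordinates, smoothness or strict convexity is assumed. We do not settle \eqref{e:song} for arbitrary log-concave measures.

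The difficulty is that $A$ is arbitrary, so that we need exact linear relations between random vectors whose laws are exactly $\mu$. Sign changes provide such relations, but they generate only finitely many points from a given one. Continuous motions are obstructed by the boundary of the support, which is where most of the mass may lie. We use the fact that shrinking a coordinate never lowers the density, so that a Metropolis chain always accepts such a move. The compensating moves which keep the chain stationary depend on its state in a complicated way, but their effect can be erased by a sign change.

Section \ref{s:uncond} turns this observation into an identity for diagonal contractions (Theorem \ref{t:mult}). In Section \ref{s:convex} we show that a vector dominated in convex order by a small multiple of a vector of random signs is a sum of five bounded vectors, each with independent coordinates (Theorem \ref{t:five}). Here we use an idea of Fathi, Gozlan and Prod'homme \cite{FGP20}. The two results together show that a $60$-fold sum of a large set contains a convex set filling half of the coordinate box spanned by a small multiple of a typical point (Theorem \ref{t:box}). In Section \ref{s:appl} we deduce \eqref{e:song} (Theorem \ref{t:song}). We then apply Theorem \ref{t:mult} to subspaces of full measure and to measurable linear functionals (Theorem \ref{t:lin}).

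Throughout, $x\circ y$ is the coordinatewise product of two vectors, and $\sigma$ is a vector of independent uniform signs. We write $A_{(k)}=A+\dots+A$ for the $k$-fold Minkowski sum. We write $Y\cx Y'$ if $\E\phi(Y)\le\E\phi(Y')$ for all convex $\phi$. We use Pr\'ekopa's theorem \cite{Pre73} that marginals and convolutions of log-concave functions are log-concave.

\section{Unconditional measures}\label{s:uncond}

We call a probability measure $\mu$ on $\R^n$ \emph{monotone} if it has a density $f$ such that
\[
f(x)\ge f(y)\quad\text{whenever}\quad |x_j|\le |y_j|\ \text{ for all } j.
\]
A monotone measure is unconditional. An unconditional log-concave density is monotone, because $x$ above is a convex combination of sign changes of $y$. Log-concavity will not be assumed until Section \ref{s:appl}.

Song \cite{Son26} observed that the image of a standard Gaussian vector under a linear contraction is an average of two standard Gaussian vectors. The next theorem is an analogue for monotone measures and diagonal maps. The Markov step in the proof is a Metropolis--Hastings step with a deterministic proposal, of the kind used in \cite{Gre95}.

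\begin{theorem}\label{t:mult}
Let $\mu$ be monotone, let $X$ have law $\mu$, and let $z\in[-\frac12,\frac12]^n$. On an extension of the probability space there are $X_1,\dots,X_{12}$, each with law $\mu$, such that
\[
2X\circ z=X_1+\dots+X_{12}.
\]
\end{theorem}

\begin{proof}
Write $z=v-v'$, where $v_j=\frac34+\frac12z_j$ and $v'_j=\frac34-\frac12z_j$ lie in $[\frac12,1]$. Since $\mu$ is symmetric, it is enough to write $2X\circ v$ as a sum of six vectors of law $\mu$, for any $v\in[\frac12,1]^n$.

We begin with a calculation in one dimension. Let $p$ be a nonincreasing density on $(0,\infty)$ and let $t\in[\frac12,1]$. Consider the following step from a point $a$ with $p(a)>0$. With probability $1/3$, make a \emph{down move} to $ta$. Otherwise, move to $a/t$ with probability
\[
\frac{p(a/t)}{2t\,p(a)}\le 1,
\]
and stay at $a$ with the remaining probability. Suppose that $a$ has density $p$. The three possible outcomes then give the new point the density
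\begin{equation}\label{e:stat}
\frac{p(b/t)}{3t}+\frac{p(b)}{3}+\Big(\frac{2p(b)}{3}-\frac{p(b/t)}{3t}\Big)=p(b).
\end{equation}
So the step preserves $p$, and the decision to move down does not depend on $p$ or on $a$.

Now write $X=\sigma\circ\xi$, where $\xi=(|X_1|,\dots,|X_n|)$ denotes the vector of absolute values of the coordinates of $X$, and $\sigma$ is independent of $\xi$. Let $\kappa_1,\dots,\kappa_n$ be independent, uniform on $\{1,2,3\}$, and independent of $X$. For each $i\in\{1,2,3\}$, start from $\xi$ and update the coordinates once each, in the order $j=1,\dots,n$. At coordinate $j$, apply the step above with $t=v_j$, taking for $p$ the conditional density of $\xi_j$ at the current values of the other coordinates. Make the down move exactly when $\kappa_j=i$, and use fresh randomness for the other decision. Call the result $\xi^{(i)}$.

The variable $\kappa_j$ is independent of the state just before step $j$. By \eqref{e:stat}, $\xi^{(i)}$ therefore has the law of $\xi$. Coordinate $j$ changes only at step $j$, so
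\begin{equation}\label{e:down}
\xi^{(i)}_j=v_j\xi_j\qquad\text{whenever }\kappa_j=i.
\end{equation}
Let $\eta^{(i)}_j=1$ if $\kappa_j=i$ and $\eta^{(i)}_j=-1$ otherwise, and put
\[
Y_i=\sigma\circ\xi^{(i)},\qquad Y_i'=\sigma\circ\eta^{(i)}\circ\xi^{(i)}.
\]
Both vectors have law $\mu$, since $\sigma$ is independent of $(\eta^{(i)},\xi^{(i)})$. By \eqref{e:down}, the $j$th coordinate of $Y_i+Y_i'$ is $2v_j\sigma_j\xi_j$ if $\kappa_j=i$, and it is zero otherwise. Hence $\sum_{i=1}^3(Y_i+Y_i')=2X\circ v$.
\end{proof}

\begin{remark}\label{r:rad}
Unconditionality alone is not enough. If $\mu$ is uniform on $\{-1,1\}^n$, then every sum of vectors of law $\mu$ has integer coordinates.
\end{remark}

\section{Convexity in sums of large sets}\label{s:convex}

Theorem \ref{t:mult} and Fubini's theorem show that, for a typical $x$, a sum of copies of a large set covers most of the coordinate box spanned by $x$. This reduces our problem to one about bounded product measures. In this section $W$ and $U$ are random vectors in $\R^n$ with the following laws:
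\begin{itemize}
\item $W$ has density $w(x)\propto e^{-|x|^2/2}$ on $\Omega=(-1,1)^n$;
\item $U$ is uniform on $[-2,2]^n$.
\end{itemize}

\subsection{Sums of bounded product vectors}

As in \cite{HST26}, we represent a vector $Y$ by adding conditionally centred noise to it, and then representing the noisy vector and the noise separately. Our noise is arranged so that the noisy vector has exactly the same support as $2W$.

Let $\zeta$ have density proportional to $e^{-s^2/4}$ on $[-2,2]$, and set
\[
m(s)=\frac{4-s^2}{4-\E\zeta^2}.
\]
Then $\E m(\zeta)=1$ and $m(\pm2)=0$. Also $|m'|\le3/2$ on $[-2,2]$, because $\E\zeta^2\le 4/3$. For $|y|\le1/2$ the map $s\mapsto s+ym(s)$ is thus a smooth increasing diffeomorphism of $[-2,2]$. Let $\tau_y$ be the density of $\zeta+ym(\zeta)$. It is smooth and positive on $[-2,2]$, and its mean is $y$. Let $Z$ be a vector of $n$ independent copies of $\zeta$, and write $m(Z)=(m(Z_j))_{j\le n}$.

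\begin{lemma}\label{l:noise}
There is a universal $c\in(0,1/4)$ such that
\begin{itemize}
\item[(i)] $(\log\tau_y)''\ge-1$ on $[-2,2]$ whenever $|y|\le c$;
\item[(ii)] $Z+2c\,m(Z)\circ\sigma\cx 2W$, where $\sigma$ is independent of $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
As $y\to0$ we have $\tau_y\to\tau_0$ in $C^2([-2,2])$, and $(\log\tau_0)''=-1/2$. So for small $c$ we have (i), and the even density $\bar\tau=(\tau_{2c}+\tau_{-2c})/2$ satisfies $(\log\bar\tau)''\le-1/4$.

A coordinate of $2W$ has density proportional to $e^{-s^2/8}$ on $[-2,2]$. The ratio of $\bar\tau$ to this density is even and log-concave, and hence nonincreasing in $|s|$. Thus $|s|$ is stochastically smaller under $\bar\tau$. For convex $\phi$, the function $\phi(s)+\phi(-s)$ is nondecreasing in $|s|$. This proves (ii) for $n=1$. Both vectors in (ii) have independent coordinates, so the general case follows by replacing one coordinate at a time.
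\end{proof}

We fix this $c$ from now on. The proof below rests on the fact, used in \cite{FGP20} to prove Caffarelli's contraction theorem, that the updates of entropic optimal transport can preserve convexity of the potentials.

\begin{theorem}\label{t:five}
Let $Y$ take finitely many values in $\R^n$, and suppose that $Y\cx c\sigma$. On an extension of the probability space,
\[
Y=W_1+W_2+U_1+U_2+U_3,
\]
where each $W_i$ has the law of $W$ and each $U_i$ has the law of $U$.
\end{theorem}

\begin{proof}
The hypothesis implies that $Y\in[-c,c]^n$. Take $Z$ independent of $Y$ and put
\[
S=Z+m(Z)\circ Y.
\]
We show that $Y-S=U_1+U_2+U_3$ and that $S=W_1+W_2$. The two couplings can then be glued along $S$.

For the first claim we use \cite[Theorem 5]{MWW19}: a law on $\R$ that is dominated in convex order by the uniform law on $[0,3]$ is the law of a sum of three variables, each uniform on $[0,1]$. Given $Y=y$, the coordinates of $Y-S$ are independent, centred and bounded by $3$. Each is dominated in convex order by three times a random sign, and hence by the uniform law on $[-6,6]$. So each is a sum of three variables uniform on $[-2,2]$. We make these decompositions independently over the coordinates. Then each resulting vector $U_i$ is uniform on $[-2,2]^n$ given $Y=y$, and so also unconditionally.

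For the second claim, note that $S$ has the density
\[
\tau(s)=\E\prod_{j}\tau_{Y_j}(s_j),\qquad s\in2\Omega .
\]
Sums of log-convex functions are log-convex. By Lemma \ref{l:noise}(i),
\begin{equation}\label{e:semi}
\tau(s)e^{|s|^2/2}\ \text{ is log-convex on }2\Omega.
\end{equation}
Let $\mathcal C$ be the class of convex functions $\phi:\Omega\to\R$ with $\E\phi(W)<\infty$. Every such function is bounded below. For $\phi_1,\phi_2\in\mathcal C$ put $f_i=e^{-\phi_i}\mathbf 1_\Omega$ and $F=f_1*f_2$. The function $F$ is bounded, log-concave, and positive on $2\Omega$. Define
\[
J(\phi_1,\phi_2)=-\E\phi_1(W)-\E\phi_2(W)-\E\log F(S).
\]
Since $F$ is bounded, $J>-\infty$.

We first show that $J$ is bounded above on $\mathcal C\times\mathcal C$. Let $V$ be uniform on $[-c,c]^n$ and independent of $(Y,Z)$. Set
\[
X_\pm=\tfrac12\big(S\pm m(Z)\circ V\big)=\tfrac12\big(Z+m(Z)\circ(Y\pm V)\big).
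\]
These vectors lie in $\Omega$ almost surely, and $X_++X_-=S$. Both $Y$ and $\pm V$ are dominated by $c\sigma$, so $Y\pm V\cx 2c\sigma$. Conditioning on $Z$ and using Lemma \ref{l:noise}(ii), we get $X_\pm\cx W$. This comparison extends to functions in $\mathcal C$, since on $\Omega$ they are increasing limits of convex functions that are finite on $\R^n$.

Given $(Y,Z)$, the vector $X_+$ is uniform on a box with side lengths $c\,m(Z_j)$. We restrict the integral defining $F(S)$ to that box and apply Jensen's inequality:
\[
-\log F(S)\le \E\big[\phi_1(X_+)+\phi_2(X_-)\mid Y,Z\big]-\sum_j\log\big(c\,m(Z_j)\big).
\]
Taking expectations gives
\begin{equation}\label{e:Jbound}
J^*:=\sup_{\mathcal C\times\mathcal C}J\le-n\,\E\log\big(c\,m(\zeta)\big)<\infty.
\end{equation}

Next we associate with $(\phi_1,\phi_2)$ the probability density
\[
\pi(x_1,x_2)=g(x_1+x_2)f_1(x_1)f_2(x_2),\qquad g=\tau/F,
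\]
on $\Omega\times\Omega$. Under $\pi$, the sum $x_1+x_2$ has density $\tau$. The first marginal of $\pi$ is $\pi_1=f_1h$, where
\[
h(x)=\int_\Omega g(x+x')f_2(x')\ud x'.
\]
By \eqref{e:semi} and the log-concavity of $F$, the function $g(s)e^{|s|^2/2}$ is log-convex on $2\Omega$. For each $x'\in\Omega$ we have $\Omega+x'\subset2\Omega$, so $x\mapsto g(x+x')e^{|x|^2/2}$ is log-convex on all of $\Omega$. H\"older's inequality shows that $h(x)e^{|x|^2/2}$ is log-convex. As $\int f_1h=1$, it is finite almost everywhere, and hence everywhere in $\Omega$. Therefore
\[
\tilde\phi=\log(h/w)
\]
is a finite convex function on $\Omega$. Moreover $\tilde\phi-\phi_1=\log(\pi_1/w)\le\pi_1/w$, so $\tilde\phi\in\mathcal C$.

Let $\tilde F=(e^{-\tilde\phi}\mathbf 1_\Omega)*f_2$. Then
\[
\E\frac{\tilde F(S)}{F(S)}=\int_\Omega e^{-\tilde\phi}h=1,
\]
and Jensen's inequality gives
\[
J^*-J(\phi_1,\phi_2)\ \ge\ J(\tilde\phi,\phi_2)-J(\phi_1,\phi_2)\ \ge\ \int_\Omega w\log\frac{w}{\pi_1}.
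\]
The same bound holds for the second marginal of $\pi$. By \eqref{e:Jbound} and Pinsker's inequality, both marginals converge to $w$ in total variation along a maximizing sequence for $J$. A weak limit point of the corresponding measures $\pi$ on $\overline\Omega\times\overline\Omega$ has both marginals equal to $w$, and under it the sum has density $\tau$. This proves the second claim.
\end{proof}

\subsection{Convex subsets of Minkowski sums}

We now pass from couplings to sets. The use of separation for this purpose follows an argument of Talagrand presented in \cite{HST26}. For $x\in\R^n$ write
\[
Q(x)=\prod_{j}\big[-|x_j|,|x_j|\big].
\]
We say that a set $K$ \emph{fills half} of $Q(x)$ if $\PP(\sigma\circ z\in K)\ge1/2$ for every $z\in Q(x)$. Such a set has measure at least $1/2$ for every unconditional probability measure on $Q(x)$.

\begin{proposition}\label{p:cube}
Let $B\subset\R^n$ be compact and symmetric, with
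\[
\PP(W\notin B)+\PP(U\notin B)<1/3.
\]
Then $B_{(5)}$ contains a compact symmetric convex set that fills half of $[-c/2,c/2]^n$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the simplex of probability measures on $\{-1,1\}^n$. Let $\lambda_0\in\Delta$ be the uniform measure, and let $b(\lambda)$ be the barycentre of $\lambda$. The set
\[
\mathcal L=\{\lambda\in\Delta:\ c\,b(\lambda)\notin B_{(5)}\}
\]
is relatively open in $\Delta$, and it is invariant under reflection in the origin. If it is empty, then $[-c,c]^n\subset B_{(5)}$ and we are done. So assume that it is not empty.

Suppose that $\lambda_0=\sum_i p_i\lambda_i$ is a finite convex combination of elements of $\mathcal L$. Let $Y$ take the value $c\,b(\lambda_i)$ with probability $p_i$. Then $Y\cx c\sigma$ by Jensen's inequality, and $Y$ never lies in $B_{(5)}$. But Theorem \ref{t:five} gives
\[
\PP(Y\in B_{(5)})\ge1-2\PP(W\notin B)-3\PP(U\notin B)>0.
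\]
This contradiction shows that $\lambda_0\notin\conv\mathcal L$.

By separation in the affine hull of $\Delta$, there is a nonzero function $\psi$ on $\{-1,1\}^n$ with $\lambda_0(\psi)=0$ and $\lambda(\psi)\ge0$ for all $\lambda\in\mathcal L$. The function $\psi$ takes a negative value and $\mathcal L$ is relatively open, so in fact $\lambda(\psi)>0$ on $\mathcal L$. We replace $\psi$ by its even part, which preserves this strict inequality and the identity $\lambda_0(\psi)=0$. Define
\[
\phi(y)=\min\{\lambda(\psi):\ c\,b(\lambda)=y\},\qquad y\in[-c,c]^n.
\]
This function is even and convex. It satisfies $\E\phi(c\sigma)=0$ and $\min\phi=\phi(0)\le0$. The set $K=\{\phi\le0\}$ is compact, symmetric and convex, and it is contained in $B_{(5)}$.

The function $z\mapsto\E\phi(\sigma\circ z)$ is convex and invariant under sign changes. For $z\in[-c/2,c/2]^n$ we therefore have
\[
\E\phi(\sigma\circ z)\le\E\phi(c\sigma/2)\le\tfrac12\phi(0).
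\]
So the nonnegative variable $\phi(\sigma\circ z)-\phi(0)$ has mean at most $|\phi(0)|/2$. It exceeds $|\phi(0)|$ with probability at most $1/2$, which says that $\PP(\sigma\circ z\in K)\ge1/2$.
\end{proof}

\begin{theorem}\label{t:box}
Let $\mu$ be a monotone measure on $\R^n$, and let $A$ be closed with $\mu(A)\ge1-1/2500$. For all $x$ in a set of $\mu$-measure at least $9/10$, the sum $A_{(60)}$ contains a compact symmetric convex set $K_x$ that fills half of $Q(cx/4)$.
\end{theorem}

\begin{proof}
Put $\delta=1/2500$. Intersecting $A\cap(-A)$ with a large cube gives a compact symmetric set $A'\subset A$ with $\mu(A')\ge1-3\delta$. For $x\in\R^n$ consider the compact symmetric set
\[
B_x=\big\{u\in[-2,2]^n:\ \tfrac12\,x\circ u\in A'_{(12)}\big\}.
\]
Theorem \ref{t:mult} with $z=u/4$ shows that $\mu\{x:u\notin B_x\}\le36\delta$ for every $u\in[-2,2]^n$. By Fubini's theorem,
\[
\int\big(\PP(W\notin B_x)+\PP(U\notin B_x)\big)\,\mu(\mathrm dx)\le72\delta.
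\]
Hence $B_x$ satisfies the hypothesis of Proposition \ref{p:cube} for all $x$ outside a set of measure at most $216\delta<1/10$. For such $x$, let $K\subset(B_x)_{(5)}$ be the set given by that proposition. Then $K_x=\{\frac12x\circ y:y\in K\}$ lies in $A_{(60)}$ and fills half of $Q(cx/4)$.
\end{proof}

\section{Application to log-concave measures}\label{s:appl}

We use two standard facts. The first is that a log-concave density on $\R$ of variance one is bounded by $1$; see \cite[Lemma 5.5]{LV07}. A variable $\xi$ with such a density therefore satisfies
\begin{equation}\label{e:small}
\PP(|\xi|\le t)\le2t\quad(t>0),\qquad \E\log^+(1/|\xi|)\le2.
\end{equation}
The second is Ball's theorem \cite{Bal89} that a central section of $[-\frac12,\frac12]^n$ of codimension $d$ has volume at most $2^{d/2}$. Let $V$ be uniform on $[-1,1]^n$, and let $M$ be a $d\times n$ matrix of rank $d$. The density of $MV$ is even and log-concave, so it is largest at the origin. By Ball's theorem it is at most
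\begin{equation}\label{e:ball}
2^{-d/2}\det(MM^{\top})^{-1/2}.
\end{equation}

\subsection{Song's convexity problem}

\begin{theorem}\label{t:song}
There is a universal integer $q\ge2500$ with the following property. Let $\mu$ be the image of an unconditional log-concave probability measure on $\R^n$ under a linear map $T:\R^n\to\R^d$, where $n$ and $d$ are arbitrary. Let $A\subset\R^d$ be closed with $\mu(A)\ge1-1/2500$. Then there is a compact symmetric convex set $K$ such that
\[
K\subset\tfrac1{60}A_{(60)}\subset\conv_{60}(A),\qquad\mu(K)\ge q^{-d}.
\]
In particular, \eqref{e:song} holds for $\mu$.
\end{theorem}

\begin{proof}
Let $\mu$ be the law of $TX$, where $X=(X_1,\dots,X_n)$ is unconditional and log-concave. We delete the coordinates of $X$ that vanish almost surely and rescale the others. Then $X$ has identity covariance and its law is monotone. We may replace $\R^d$ by the range of $T$, the case $T=0$ being trivial. After a linear change of variables in $\R^d$ we have $TT^{\top}=I$.

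For $I\subset\{1,\dots,n\}$ with $|I|=d$, let $T_I$ be the corresponding square submatrix of $T$. By the Cauchy--Binet formula the numbers $p_I=\det(T_I)^2$ sum to one. Put $\ell_j=\sum_{I\ni j}p_I$, so that $\sum_j\ell_j=d$. We also have $\sum_j|Te_j|^2=d$. By \eqref{e:small} and Markov's inequality, each of the conditions
\begin{equation}\label{e:good}
\sum_j\ell_j\log^+(1/|x_j|)\le20d,\qquad\sum_j|Te_j|^2x_j^2\le10d
\end{equation}
holds at $x=X$ with probability at least $9/10$. So we can fix a point $x$, with no zero coordinate, which satisfies \eqref{e:good} and the conclusion of Theorem \ref{t:box} for the closed set $T^{-1}A$. Put
\[
K=\tfrac1{60}TK_x\subset\tfrac1{60}A_{(60)},\qquad M=T\operatorname{diag}(x),\qquad\alpha=c/240.
\]
Since $K_x$ fills half of $Q(cx/4)$, we have $\PP(\alpha MV\in K)\ge1/2$.

The Cauchy--Binet formula and the arithmetic-geometric mean inequality give
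\[
\det(MM^{\top})=\sum_Ip_I\prod_{j\in I}x_j^2\ \ge\ \prod_j|x_j|^{2\ell_j}\ \ge\ e^{-40d}.
\]
By \eqref{e:ball}, the density of $\alpha MV$ is at most $(e^{20}/\alpha)^d$. Let $D$ be the centred Euclidean ball of radius $4\sqrt d$. By \eqref{e:good} we have $\E|MV|^2\le10d/3$, so $\PP(\alpha MV\notin D)\le1/4$. The symmetric convex set $L=K\cap D$ therefore satisfies
\[
\vol(L)\ge\tfrac14(\alpha e^{-20})^d.
\]

Choose a maximal family of points $y_i\in D$ for which the sets $y_i+L/2$ are disjoint. These sets lie in $\frac32D$, and the sets $y_i+L$ cover $D$. Since $\vol(D)\le17^d$, the number of points is at most $51^d/\vol(L)$. The function $y\mapsto\mu(y+L)$ is even and log-concave, so it is largest at $y=0$. Finally $\mu(D)\ge15/16$, because $\E|TX|^2=d$. It follows that
\[
\mu(K)\ge\mu(L)\ge\frac{15}{64}\Big(\frac{\alpha e^{-20}}{51}\Big)^d,
\]
which is at least $q^{-d}$ for a large enough universal $q$.
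\end{proof}

\begin{remark}
For uniform measures the theorem reads as follows. Let $C\subset\R^d$ be an unconditional convex body, and let $A\subset C$ be closed with $\vol(A)\ge0.9996\vol(C)$. Then $\frac1{60}A_{(60)}$ contains a convex body whose volume radius is at least $1/q$ times that of $C$. We have not tried to optimize any of the constants.
\end{remark}

\subsection{Subspaces of full measure and measurable linear functionals}

For a centred Gaussian measure, every linear subspace of full measure contains the Cameron--Martin space, and every measurable linear functional is a limit of continuous ones. We do not know whether the corresponding statements hold for all symmetric log-concave measures; see \cite{Bor76,Bog10} for background. Theorem \ref{t:mult} gives both for series with unconditional log-concave coefficients, which may be dependent.

\begin{theorem}\label{t:lin}
Let $X=(X_j)_{j\ge1}$ be a random sequence with $\E X_j^2=1$ whose finite-dimensional marginals are unconditional and log-concave. Let $u_j$ be vectors in a separable Banach space $E$ such that $\sum_jX_ju_j$ converges almost surely, and let $\mu$ be the law of the sum. Let $L\subset E$ be a Borel linear subspace with $\mu(L)=1$. Then
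\begin{itemize}
\item[(i)] for every $h\in\ell^2$, the series $\sum_jh_ju_j$ converges to an element of $L$;
\item[(ii)] every Borel linear functional $f:L\to\R$ is a limit in $L^2(\mu)$ of elements of $E^*$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Lambda$ be the set of $x\in\R^\N$ for which $\sum_jx_ju_j$ converges to an element of $L$. It is a Borel linear subspace, and $X\in\Lambda$ almost surely.

Fix $z\in[-\frac12,\frac12]^\N$. Apply Theorem \ref{t:mult} to the first $n$ coordinates, and extend all thirteen vectors by zeros. Their joint laws on $(\R^\N)^{13}$ are tight. A weak limit point expresses $2X\circ z$ as a sum of twelve sequences, each distributed as $X$. Hence $X\circ z\in\Lambda$ almost surely.

Let $\Theta$ have independent coordinates with density $2\cos^2(\pi s)$ on $[-\frac12,\frac12]$. By Fubini's theorem, for almost every value $x$ of $X$ the subspace $\Lambda_x=\{z:x\circ z\in\Lambda\}$ contains $\Theta$ almost surely. The square root of the density above is Lipschitz and compactly supported. So the Hellinger affinity between that density and its translate by $t$ is at least $1-Ct^2$. If $g\in\ell^2$ has small norm, the laws of $\Theta$ and $\Theta+g$ thus have positive affinity and are not mutually singular; this is the classical argument of \cite{Kak48,She65}. Consequently $\Lambda_x$ meets $\Lambda_x+g$, and $g\in\Lambda_x$. By linearity,
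\begin{equation}\label{e:l2}
x\circ g\in\Lambda\quad\text{for all }g\in\ell^2,\quad\text{for almost every }x.
\end{equation}

Now fix $h\in\ell^2$. Let $X^1,X^2,X^3$ be independent copies of $X$, and put $M_j=\max_i|X^i_j|$. By \eqref{e:small} we have $\PP(M_j\le t)\le8t^3$, so $\sup_j\E M_j^{-2}<\infty$. Thus $\sum_jh_j^2/M_j^2<\infty$ almost surely. Assigning each $j$ to an index $i$ at which the maximum is attained, we can write $h=\sum_{i=1}^3X^i\circ g^i$ with $g^i\in\ell^2$. By \eqref{e:l2}, $h\in\Lambda$. This proves (i).

The map $H:\ell^2\to E$, $Hh=\sum_jh_ju_j$, is bounded by the Banach--Steinhaus theorem. A Borel linear functional on a Banach space is continuous, so $f(Hh)=\langle a,h\rangle$ for some $a\in\ell^2$. The vector $a$ is orthogonal to $\ker H$, and hence $a=\lim_kH^*e_k^*$ for some $e_k^*\in E^*$. The $X_j$ are orthonormal martingale differences. So $\sum_ja_jX_j$ converges almost surely, and it is the $L^2$ limit of $e_k^*(\sum_jX_ju_j)$.

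It remains to show that $f_0(X)=0$ almost surely, where
\[
f_0(x)=f\Big(\sum_jx_ju_j\Big)-\sum_ja_jx_j .
\]
This functional is linear on a Borel subspace of full measure, and it vanishes on finitely supported sequences. The sequence $X$ has the law of $\sigma\circ X$, with $\sigma$ independent of $X$. For almost every $x$, the variable $f_0(\sigma\circ x)$ is defined almost surely and is unchanged when finitely many signs are altered. By Kolmogorov's zero-one law it is almost surely constant. Since it is odd in $\sigma$, the constant is zero.
\end{proof}

\begin{remark}
The analogue of (i) fails for random signs, as Remark \ref{r:rad} suggests. The sequences taking finitely many values form a subspace of $\R^\N$ which contains $\sigma$ but does not contain $\ell^2$.
\end{remark}

\section{Conclusion}\label{s:concl}

We have shown that a universal number of points creates convexity, in the sense of Song's problem, for unconditional log-concave measures and all their linear images (Theorem \ref{t:song}). The convex set is produced from monotonicity of the density alone (Theorems \ref{t:mult} and \ref{t:box}). Log-concavity of the measure enters only when the size of that set is estimated. The identity of Theorem \ref{t:mult} also describes the measurable linear functionals of the corresponding random series (Theorem \ref{t:lin}).

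Two questions are not answered here. The first is \eqref{e:song} for an arbitrary log-concave measure. Our proof needs a basis in which coordinates can be shrunk and reflected separately, and we have no substitute for this, even for a generic section of a cube. The second is whether, for unconditional log-concave measures, a bounded Minkowski sum of a large set contains a convex set of measure $1/2$, as it does in Gaussian space. Our convex set lies in a box determined by a single sample, and the stronger statement would require the boxes of different samples to be combined.

\end{document}
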